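\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{charter}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\KZ}{\mathbb{KZ}}
\newcommand{\glie}{\mathfrak g}
\newcommand{\hlie}{\mathfrak h}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ib}{\mathbf I}
\newcommand{\Jb}{\mathbf J}
\newcommand{\zz}{\mathbf z}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\orient}{\operatorname{or}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
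\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The KZ system via residues]{A short proof of the topological interpretation of the KZ system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32G34; Secondary 14D07}
\keywords{KZ system, logarithmic forms, Serre relations}

\begin{document}

\begin{abstract}
A theorem of Looijenga, whose proof was completed by Belkale, Brosnan and Mukhopadhyay, identifies the KZ system with the image of a map between two cohomology groups with supports of a rank one local system. We give a short, self-contained proof by means of residues. Flatness follows from an induction on residues at infinity, and the image is cut out by the residues along the boundary divisors that correspond to the Serre relations. The proof covers every simple Lie algebra and every nonzero value of the parameter. In the semisimple case it needs a condition on the Casimir element, and an example shows that the theorem fails without one.
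\end{abstract}

\maketitle

\section*{Introduction}

The KZ connection turns the invariants in a tensor product of $n$ irreducible representations of a simple Lie algebra $\glie$ into a local system on the space of $n$ distinct points of the line. Schechtman and Varchenko \cite{sv} mapped this system to the cohomology of a rank one local system $\LL$ on a configuration space of $m$ further points. Looijenga \cite[Theorems 3.6 and 3.7]{loo} found the precise form of this relation. The configuration space has a normal crossing compactification, and $\LL$ is defined by a logarithmic form $\eta$ on it. Extend $\LL$ by the full direct image across the boundary divisors where $\eta$ has a positive integral residue, and by zero across the others. Then do the same with `nonnegative' in place of `positive'. The theorem says that the KZ system is the sign isotypical part of the image of the natural map between the $m$th cohomology groups of these two extensions. Our aim is a short proof of this statement, which is Theorem \ref{thm:main} below.

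The existing proof has three substantial parts. Flatness rests on an explicit formula for the Casimir operator on a highest weight module, which has to be matched with identities between rational forms (\cite{sv} and the appendix of \cite{loo}). The other two parts are due to Belkale, Brosnan and Mukhopadhyay \cite{bbm}, who pointed out two gaps in \cite{loo} and closed them. They derive injectivity from the unitarity results of Ramadas \cite{ramadas} and Belkale \cite{belkale}. They find the image by computing the class of the diagonal in \v Cech cohomology and comparing it with the contravariant form of \cite{sv}. These arguments are extended in \cite{bfm} to allow a weight at infinity, and the recent work of Hiroe \cite{hiroe} also relies on \cite{bbm}.

We use none of these three ingredients. For flatness we show that the difference of the two sides of the KZ equation has no residues at infinity; all we need to know about the Casimir tensor is its invariance and its Cartan part. For injectivity we fiber the compactification in rational curves and find that every cohomology class has a unique logarithmic representative without poles at infinity. For the image we look at the divisors where $\eta$ has residue zero, since only there do the two extensions differ. A form that comes from a representation has no pole along them, so its class lies in the image. Conversely, the representative of a class in the image has no pole along certain of these divisors, and this says exactly that it satisfies the Serre relations. So we never compute the natural map itself, and duality is not needed. Besides standard sheaf theory we only use the presentation of an irreducible representation by generators and relations and the basic geometry of $\overline{\Mcal}_{0,n}$. A dominant weight at infinity, as in \cite{bfm}, is included at no extra cost.

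The statement in \cite{loo} needs one correction. It admits a semisimple $\glie$ with any Casimir element that is nonzero on each simple factor, and in that generality it is false (Example \ref{ex:counter}). We therefore impose a condition \eqref{eq:H}, which is automatic when $\glie$ is simple. Remark \ref{rem:general} gives the statement that holds for an arbitrary Casimir element and explains why Kac--Moody algebras add no further cases.

Several of our tools are taken from earlier work, although we prove what we use. The forms are those of \cite{sv}, and formula \eqref{eq:insert} and Lemma \ref{lem:ef} are versions of the shuffle rule and the operators of \cite{loo}. The relation between poles and Lie brackets appears in \cite{loo,belkale}, and Belkale and Mukhopadhyay \cite{bm} read off the Serre relations from the poles of square integrable forms. Identity \eqref{eq:lie} is known to physicists from \cite{ddm}. The fibration in curves is used for logarithmic forms in \cite{kt}; for results related to Lemma \ref{lem:tower}(b), see \cite{yuz,pfister}. Testing an identity on a highest weight vector in one factor is modeled on the expectation values of \cite{ev}. What we believe to be new is the proof of Proposition \ref{prop:kz} and the way injectivity and the image are obtained.

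Section \ref{sec:chains} constructs the forms and proves the KZ equation for them. Section \ref{sec:moduli} studies them on the compactification. Section \ref{sec:main} states and proves the theorem and ends with a discussion of its hypothesis.

\medskip
\textit{Conventions.}
Throughout, $\glie$ is a finite dimensional semisimple complex Lie algebra with Cartan subalgebra $\hlie$ and simple roots $\alpha_1,\dots,\alpha_r$. We fix an invariant symmetric tensor $C\in\glie\otimes\glie$. Its component in $\hlie\otimes\hlie$ is a bilinear form on $\hlie^*$, also denoted $C$. We put $q(\beta)=\frac12C(\beta,\beta)$ and assume that $q(\alpha_k)\ne0$ for all $k$. The Chevalley generators are scaled so that $[e_k,f_k]$ acts on vectors of weight $\beta$ as $C(\alpha_k,\beta)=q(\alpha_k)\beta(\check\alpha_k)$. As usual $\rho(\check\alpha_k)=1$ for all $k$.

Let $N=\{1,\dots,n\}$ with $n\ge2$. For $\nu\in N$ let $V_\nu$ be the irreducible representation with dominant integral highest weight $\lambda_\nu$ and highest weight vector $v_\nu$, and put $V=V_1\otimes\dots\otimes V_n$. Let $M$ be a set of $m$ further labels, each $i\in M$ having a \emph{color} $\bar i\in\{1,\dots,r\}$, and let $\Sym$ be the group of color preserving permutations of $M$. For $X\subset M$ we write $\alpha_X=\sum_{i\in X}\alpha_{\bar i}$ and $\hat X=X\cup N$. We assume that $\lambda_\infty:=\sum_\nu\lambda_\nu-\alpha_M$ is dominant, and $W\subset V$ denotes the space of vectors of weight $\lambda_\infty$ that are killed by all $e_k$. The case of \cite{loo} is $\lambda_\infty=0$, where $W=V^\glie$. Finally, we put $\gamma_\nu=\lambda_\nu$ for $\nu\in N$ and $\gamma_i=-\alpha_{\bar i}$ for $i\in M$.

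\section{Representations and chains of logarithmic forms}\label{sec:chains}

In this section we attach logarithmic forms to the vectors of $V$ and show that they satisfy the KZ equation.

\subsection*{Chains}
Give each $x\in\hat M$ a coordinate $t_x$, write $z_\nu$ for $t_\nu$ when $\nu\in N$, and put $\omega_{xy}=d\log(t_x-t_y)$. Products of forms are exterior products. Arnold's relation reads
\begin{equation}\label{eq:arnold}
\omega_{xa}\omega_{xb}=(\omega_{xa}-\omega_{xb})\omega_{ab}.
\end{equation}
To take care of signs we adjoin symbols $\eps_x$ that anticommute with each other and with $1$-forms. The elements $\theta_{xy}=\eps_x\omega_{xy}$ are then central. The product of the $\eps_i$, $i\in M$, spans the sign representation $\orient(M)$ of $\Sym$.

A \emph{chain} is a sequence $K=(x_0,\dots,x_\ell)$ of distinct labels. We put
\[
\zeta_K=\theta_{x_1x_0}\theta_{x_2x_1}\cdots\theta_{x_\ell x_{\ell-1}}.
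\]
Let $K_p$ be obtained from $K$ by inserting a new label $x$ directly after $x_p$. By \eqref{eq:arnold} we have $\zeta_{K_p}=(\theta_{xx_p}-\theta_{xx_{p+1}})\zeta_K$, where the second term is absent for $p=\ell$. Hence
\begin{equation}\label{eq:insert}
\theta_{xx_p}\zeta_K=\zeta_{K_p}+\zeta_{K_{p+1}}+\dots+\zeta_{K_\ell}.
\end{equation}

Residues at infinity are recorded by the algebra homomorphism $R_y$ that replaces every $\omega_{xy}$ by $u_y=d\log t_y$ and fixes the other generators. It is well defined, being the limit for $c\to\infty$ of the substitution $t_y\mapsto ct_y$. Since $u_y^2=0$, we have for $y\ne x_0$ in $K$
\begin{equation}\label{eq:strip}
R_y\zeta_K=\eps_yu_y\zeta_{K'}\ \text{ if }K=(K',y),\qquad R_y\zeta_K=0\ \text{ otherwise}.
\end{equation}

A \emph{tree form} on $Y\subset\hat M$ is a linear combination of products of $|Y|-1$ forms $\omega_{xy}$ with $x,y\in Y$. We allow a fixed product of $\eps$'s as a common factor.

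\begin{lemma}\label{lem:tree}
Let $o\in Y$. The $\zeta_K$, with $K$ an ordering of $Y$ that begins with $o$, form a basis of the tree forms on $Y$. If $|Y|\ge2$, a tree form that is killed by $R_y$ for all $y\in Y-\{o\}$ is zero.
\end{lemma}

\begin{proof}
A product of forms $\omega_{xy}$ vanishes if its graph contains a cycle. So a nonzero product of $|Y|-1$ of them belongs to a tree on $Y$. Growing this tree from $o$ one leaf at a time, we see from \eqref{eq:insert} that the $\zeta_K$ span. Their independence and the last assertion follow from \eqref{eq:strip} by induction on $|Y|$.
\end{proof}

\subsection*{The Schechtman--Varchenko forms}
Let $T$ be the free associative algebra on $e_1,\dots,e_r$. For a sequence $I=(i_1,\dots,i_\ell)$ in $M$ put $e_I=e_{\bar i_1}\cdots e_{\bar i_\ell}\in T$. A \emph{forest} on $X\subset M$ is an $n$-tuple $\Ib=(I^1,\dots,I^n)$ of possibly empty sequences whose concatenation is an ordering of $X$. Its chains are the sequences $(\nu,I^\nu)$, and we put
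\[
\zeta_\Ib=\prod_\nu\zeta_{(\nu,I^\nu)},\qquad e_\Ib=e_{I^1}\otimes\dots\otimes e_{I^n}\in T^{\otimes n}.
\]
For $w\in V$ let $\langle w\rangle$ be the coefficient of $v_1\otimes\dots\otimes v_n$ in the weight decomposition of $w$, and define
\[
\zeta^X(w)=\sum_{\Ib}\langle e_\Ib w\rangle\,\zeta_\Ib ,
\]
the sum being over the forests on $X$. This depends only on the component of $w$ of weight $\sum_\nu\lambda_\nu-\alpha_X$. For $Y\subset\hat M$ we put
\[
\eta_Y=-\sum_{\{x,y\}\subset Y}C(\gamma_x,\gamma_y)\,\omega_{xy},\qquad\eta=\eta_{\hat M}.
\]

\begin{lemma}\label{lem:ef}
For $i\in X$ put $\Phi_i=\eps_i(\eta_{\hat X}-\eta_{\hat X-i})=\sum_{y\in\hat X-i}C(\alpha_{\bar i},\gamma_y)\theta_{iy}$. Then
\[
R_i\zeta^X(w)=\eps_iu_i\,\zeta^{X-i}(e_{\bar i}w),\qquad
\zeta^X(f_kw)=\sum_{i\in X,\ \bar i=k}\Phi_i\,\zeta^{X-i}(w).
\]
\end{lemma}

\begin{proof}
The first formula follows from \eqref{eq:strip}. For the second, fix a forest $\Ib$ on $X$. Compute $\langle e_\Ib f_kw\rangle$ by moving $f_k$ to the left, where $\langle\ \rangle$ kills it. This leaves one term for each $i\in X$ of color $k$. If $i$ is preceded in its chain by $x_0,\dots,x_p$, then in this term the factor $e_{\bar i}$ is replaced by $[e_k,f_k]$, acting on the weight $\gamma_{x_0}+\dots+\gamma_{x_p}$. So the term equals $C(\alpha_k,\gamma_{x_0}+\dots+\gamma_{x_p})\langle e_{\Ib-i}w\rangle$. By \eqref{eq:insert} this is also the coefficient with which $\zeta_\Ib$ occurs in $\Phi_i\zeta^{X-i}(w)$.
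\end{proof}

\subsection*{The KZ equation}
Let $C_{\nu\mu}$ denote the action of $C$ on the factors $\nu$ and $\mu$ of $V$. It commutes with $\glie$. The following identity holds between forms in all the variables, including the $z_\nu$.

\begin{proposition}\label{prop:kz}
For all $X\subset M$ and $w\in V$ we have
\[
\eta_{\hat X}\,\zeta^X(w)+\sum_{\nu<\mu}\omega_{\nu\mu}\,\zeta^X(C_{\nu\mu}w)=0.
\]
\end{proposition}

\begin{proof}
Note first that $\eta_Y$ kills every tree form on $Y$, because the differences of the $t_y$, $y\in Y$, span a space of dimension $|Y|-1$. So if the chains of $\Ib$ have underlying sets $Y_1,\dots,Y_n$, then $\eta_{\hat X}\zeta_\Ib=\sum_{\nu<\mu}\eta_{Y_\nu\cup Y_\mu}\zeta_\Ib$. For each pair $\nu<\mu$ we now fix the other chains and sum over these two. This reduces us to the case $n=2$.

Let $n=2$ and denote the left hand side by $D^X(w)$. It is a tree form on $\hat X$. We assume by induction that $D^{X-i}=0$ for all $i\in X$. We have $\Phi_i\eta_{\hat X}=\Phi_i\eta_{\hat X-i}$, and $R_i\eta_{\hat X}-\eta_{\hat X-i}$ is a multiple of $u_i$. As $C$ commutes with $f_k$ and $e_k$, Lemma \ref{lem:ef} gives
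\[
D^X(f_kw)=\sum_{i\in X,\ \bar i=k}\Phi_iD^{X-i}(w)=0,\qquad
R_iD^X(w)=\eps_iu_iD^{X-i}(e_{\bar i}w)=0 .
\]
Since $V=v_1\otimes V_2+\sum_kf_kV$, the first formula allows us to assume that $w=v_1\otimes w_2$. We may also assume that $w_2$ has weight $\beta=\lambda_2-\alpha_X$, for the other weights contribute nothing. By the second formula and Lemma \ref{lem:tree} with $o=2$, it remains to show that $R_1D^X(w)=0$.

The form $\zeta^X(w)$ is a tree form on $X\cup\{2\}$, and $R_1\eta_{\hat X}=\eta_{X\cup\{2\}}-C(\lambda_1,\beta)u_1$. So
\[
R_1\big(\eta_{\hat X}\zeta^X(w)\big)=-C(\lambda_1,\beta)\,u_1\zeta^X(w).
\]
In $R_1(\omega_{12}\zeta^X(Cw))$ only the forests with $I^1$ empty survive, because $u_1^2=0$. These only see the component of $Cw$ in $v_1\otimes V_2$, which is $C(\lambda_1,\beta)w$. So this term equals $C(\lambda_1,\beta)u_1\zeta^X(w)$, and the two terms cancel.
\end{proof}

\section{Logarithmic forms on the compactified fiber}\label{sec:moduli}

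Here we prove a vanishing lemma and determine the poles of the forms just constructed.

\subsection*{The compactification}
Let $U_n$ and $U_{n,M}$ be the spaces of injections of $N$ and of $\hat M$ into $\CC$, taken up to translation. We compactify $U_{n,M}\to U_n$ as in \cite{loo}, by pulling back the forgetful map $\overline{\Mcal}_{0,\hat M\cup\{\infty\}}\to\overline{\Mcal}_{0,N\cup\{\infty\}}$ to $U_n$. The result is a smooth proper map $p:U^+_{n,M}\to U_n$ whose boundary $\Delta$ has relative normal crossings.

In this section we fix $\zz\in U_n$ and work on the fiber $Z=Z_M$ over $\zz$, whose boundary we also denote by $\Delta$. The labels in $N\cup\{\infty\}$ are called \emph{fixed}. We recall the following facts (see \cite{knudsen}).

The components $\Delta(Y)$ of $\Delta$ are indexed by the sets $Y\subset\hat M\cup\{\infty\}$ with $|Y|\ge2$ that contain at most one fixed label. Along $\Delta(Y)$ the points of $Y$ collide. Two components meet precisely when their index sets are nested or disjoint. We have
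\begin{equation}\label{eq:product}
\Delta(Y)\cong\overline{\Mcal}_{0,Y\cup\{*\}}\times Z_{M/Y},
\end{equation}
where in the second factor $Y$ is collapsed to one label, which is fixed if $Y$ contains a fixed label. For $i\in M$ the map $Z_M\to Z_{M-i}$ is the universal curve, and $Z_\emptyset$ is a point.

We write $\Delta_\infty$ for the union of the $\Delta(Y)$ with $\infty\in Y$, and put
\[
\Pcal=H^0\big(Z,\Omega^m_Z(\log\Delta)(-\Delta_\infty)\big).
\]
This is the space of logarithmic $m$-forms without poles at infinity.

\begin{lemma}\label{lem:tower}
\begin{enumerate}
\item[(a)] The $\zeta_\Ib$, with $\Ib$ a forest on $M$, restrict to a basis of $H^0(Z,\Omega^m_Z(\log\Delta))\otimes\orient(M)$.
\item[(b)] $H^b(Z,\Omega^a_Z(\log\Delta)(-\Delta_\infty))=0$ unless $(a,b)=(m,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $\pi:Z\to Z'=Z_{M-i}$ be the universal curve, $\sigma_\infty$ its section labeled $\infty$, and $\sigma$ the sum of its other sections. Then $\Delta=\pi^*\Delta'+\sigma+\sigma_\infty$ and $\Delta_\infty=\pi^*\Delta'_\infty+\sigma_\infty$. With $\omega_\pi$ the relative dualizing sheaf, we have the exact sequence
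\[
0\to\pi^*\Omega^a_{Z'}(\log\Delta')\to\Omega^a_Z(\log\Delta)\to
\pi^*\Omega^{a-1}_{Z'}(\log\Delta')\otimes\omega_\pi(\sigma+\sigma_\infty)\to0 .
\]
The fibers of $\pi$ are trees of rational curves. Hence $R\pi_*\Ocal(-\sigma_\infty)=0$, and taking residues along the sections shows that $R\pi_*\omega_\pi(\sigma)$ and $R\pi_*\omega_\pi(\sigma+\sigma_\infty)$ are free modules placed in degree zero. The second has the $\omega_{iy}$, $y\in\hat M-i$, as a basis.

Taking $a=m$, we find that the $\theta_{iy}\zeta_\Jb$, with $\Jb$ a forest on $M-i$, form a basis of the space in (a). By \eqref{eq:insert} they are related to the $\zeta_\Ib$ by a unitriangular matrix, which proves (a). Twisting the sequence by $-\Delta_\infty$, we find that the group in (b) is a direct sum of copies of $H^b(Z',\Omega^{a-1}_{Z'}(\log\Delta')(-\Delta'_\infty))$, which proves (b).
\end{proof}

\subsection*{Poles and Lie brackets}
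By part (a), the $\Sym$-invariant elements of $H^0(Z,\Omega^m_Z(\log\Delta))\otimes\orient(M)$ are the forms
\[
\zeta_\psi=\sum_\Ib\psi(e_\Ib)\,\zeta_\Ib ,
\]
where $\psi$ is a linear form on the part of $T^{\otimes n}$ of weight $\alpha_M$. We extend $\psi$ by zero to the other weights. For a chain $K=(x_0,\dots,x_\ell)$ in $M$ we put $[e_K]=[\cdots[e_{\bar x_0},e_{\bar x_1}],\dots,e_{\bar x_\ell}]\in T$.

\begin{lemma}\label{lem:poles}
\begin{enumerate}
\item[(a)] Let $\emptyset\ne X\subset M$ and $\nu\in N$. Then $\zeta_\psi$ is regular along $\Delta(X\cup\{\nu\})$ if and only if $\psi$ kills every tensor whose $\nu$th factor lies in $e_IT$ for an ordering $I$ of $X$.
\item[(b)] Let $o\in Y\subset M$ with $|Y|\ge2$. Then $\zeta_\psi$ is regular along $\Delta(Y)$ if and only if $\psi$ kills every tensor that has a factor in $T[e_K]T$ for an ordering $K$ of $Y$ that begins with $o$.
\item[(c)] If $\zeta_\psi$ is regular along $\Delta(\{i,\infty\})$ for all $i\in M$, then it is regular along $\Delta_\infty$.
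\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) put $Y=X\cup\{\nu\}$ and $o=\nu$. Near the generic point of $\Delta(Y)$ write $t_y=t_o+\tau s_y$ for $y\in Y$, with $s_o=0$ and one other $s_y$ equal to $1$. Then $\tau=0$ defines $\Delta(Y)$, and the remaining $s_y$ are coordinates on the first factor of \eqref{eq:product}. For $x,y\in Y$ we have $\omega_{xy}=d\log\tau+d\log(s_x-s_y)$. In particular, a tree form on $Y$ is $d\log\tau$ times its residue, so it is determined by that residue. Every other $\omega_{xy}$ is regular and restricts to the corresponding form on the second factor.

That factor has dimension $m-|Y|+1$. So $\zeta_\Ib$ has zero residue unless $|Y|-1$ of its edges lie in $Y$, that is, unless an ordering $K=(x_0,\dots,x_\ell)$ of $Y$ is a segment of one of the chains of $\Ib$. In that case let $\Jb$ be the forest obtained by collapsing $K$, and write $\Ib=\Jb(K)$. Put $\chi_K=\zeta_K$ in case (a) and $\chi_K=\eps_{x_0}\zeta_K$ in case (b). The residue of $\zeta_\Ib$ is then the product of $\res\chi_K$ and $\zeta_\Jb$, where we omit the $\eps$ of the collapsed label, up to a sign that does not depend on $K$. The $\zeta_\Jb$ are independent by Lemma \ref{lem:tower}(a). So $\zeta_\psi$ is regular along $\Delta(Y)$ if and only if
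\[
\sum_K\psi(e_{\Jb(K)})\,\chi_K=0\qquad\text{for all }\Jb.
\]
In case (a) every $K$ begins with $\nu$, so that the $\chi_K$ are independent by Lemma \ref{lem:tree}. This proves (a).

In case (b), $K$ runs over all orderings of $Y$. By Lemma \ref{lem:tree} the assertion follows from the identity
\begin{equation}\label{eq:lie}
\sum_Ke_K\otimes\chi_K=\sum_{K=(o,\dots)}[e_K]\otimes\chi_K .
\end{equation}
To prove it, let $y\in Y-\{o\}$. Then $R_y\chi_K$ equals $\eps_yu_y\chi_{K'}$ if $K=(K',y)$, equals $-\eps_yu_y\chi_{K'}$ if $K=(y,K')$, and is zero otherwise. Hence each side $L_Y$ of \eqref{eq:lie} satisfies $R_yL_Y=\eps_yu_y[L_{Y-y},e_{\bar y}]$. The two sides agree for $Y=\{o\}$, so they agree in general by induction and Lemma \ref{lem:tree}.

For (c), first consider $\nu\in N$ in place of $\infty$. If $\zeta_\psi$ is regular along all $\Delta(\{i,\nu\})$, then by (a) $\psi$ kills every tensor whose $\nu$th factor has positive degree. Again by (a), $\zeta_\psi$ is regular along all $\Delta(X\cup\{\nu\})$. But the pair $(Z,\Delta)$ with its $\Sym$-action does not depend on which of the $n+1$ fixed points is placed at infinity. So the same holds for the label $\infty$.
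\end{proof}

\subsection*{The Serre relations}
We recall the presentation of $V_\nu$ in its transposed form \cite[Theorem 9.11 and Corollary 10.4]{kac}. Send $a\in T$ to the linear form that assigns to $w\in V_\nu$ the coefficient of $v_\nu$ in $aw$. This map $T\to V_\nu^*$ is onto, and its kernel is
\begin{equation}\label{eq:serre}
\sum_{k\ne l}T\,\big(\ad(e_k)^{1-\alpha_l(\check\alpha_k)}e_l\big)\,T+\sum_ke_k^{1+\lambda_\nu(\check\alpha_k)}\,T .
\end{equation}
Accordingly we call $Y=X\cup\{o\}$ a \emph{Serre set} if $X\subset M$ consists of $1+\gamma_o(\check\alpha_k)$ labels of one color $k$, and $o$ is either in $N$ or a label in $M$ of another color.

\begin{corollary}\label{cor:serre}
The map $w\mapsto\zeta^M(w)$ embeds $W$ in $(\Pcal\otimes\orient(M))^\Sym$. Its image contains every element of that space that is regular along $\Delta(Y)$ for all Serre sets $Y$.
\end{corollary}

\begin{proof}
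The map $T^{\otimes n}\to V^*$, $a\mapsto\langle a\,\cdot\,\rangle$, is onto. So by Lemma \ref{lem:tower}(a), $\zeta^X$ remains injective on the vectors of weight $\sum_\nu\lambda_\nu-\alpha_X$ after restriction to $Z_X$. Let $w$ have weight $\lambda_\infty$. By Lemma \ref{lem:ef} the residue of $\zeta^M(w)$ along $\Delta(\{i,\infty\})$ is $\pm\zeta^{M-i}(e_{\bar i}w)$, and if the color $k$ does not occur in $M$, then $e_kw=0$ for weight reasons. With Lemma \ref{lem:poles}(c) this shows that $\zeta^M(w)$ is regular along $\Delta_\infty$ if and only if $w\in W$.

If $\zeta_\psi$ is regular along $\Delta(Y)$ for all Serre sets, then by Lemma \ref{lem:poles}(a),(b) $\psi$ kills \eqref{eq:serre} in each tensor factor. Hence $\zeta_\psi=\zeta^M(w)$ for some $w$ of weight $\lambda_\infty$.
\end{proof}

\section{The topological description of the KZ system}\label{sec:main}

\subsection*{Extensions of a rank one local system}
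For the moment let $\Delta$ be a simple normal crossing divisor on any complex manifold, and let $j$ be the inclusion of its complement. Let $\eta$ be a closed logarithmic $1$-form and $\LL$ the kernel of $d-\eta$ on that complement. For a union $D$ of components of $\Delta$, let $\Ccal(\LL,D)$ be obtained by restricting $Rj_*\LL$ to the complement of the other components and extending by zero. Locally this is an exterior product of full direct images across $D$ and extensions by zero across the rest, so the order in which these are taken does not matter. An inclusion $D\subset D'$ gives a natural map $\Ccal(\LL,D)\to\Ccal(\LL,D')$.

We write $\Delta^{\ge0}$, $\Delta^{>0}$ and $\Delta^0$ for the union of the components along which the residue of $\eta$ is a nonnegative integer, a positive integer and zero, respectively. We put
\[
\Kcal=(\Omega^\bullet(\log\Delta),d-\eta),\qquad\Kcal(-D)=(\Omega^\bullet(\log\Delta)(-D),d-\eta).
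\]
The next lemma is standard; compare \cite[Proposition 4.2]{loo99}.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] The inclusion $\Kcal(-\Delta^0)\subset\Kcal$ represents the natural map $\Ccal(\LL,\Delta^{>0})\to\Ccal(\LL,\Delta^{\ge0})$.
\item[(b)] If $\eta$ has nonzero residue along every component of $D$, then $\Kcal(-D)\subset\Kcal$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Take local coordinates with $\Delta=\{s_1\cdots s_b=0\}$. After conjugating $d-\eta$ by a unit we have $\eta=\sum_{h\le b}a_h\,d\log s_h$. Contraction with $s_h\partial/\partial s_h$ is a homotopy from zero to the operator that multiplies the terms of degree $k$ in $s_h$ by $k-a_h$. On the series without terms of degree $a_h$ this operator is invertible. So the stalk of $\Kcal(-D)$ is acyclic unless $s^a=\prod_hs_h^{a_h}$ is a holomorphic section of $\Ocal(-D)$. In that case its cohomology is $s^a$ times the exterior algebra on the $d\log s_h$, which maps isomorphically to the cohomology of the stalk of $Rj_*\LL$. Both assertions follow.
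\end{proof}

\subsection*{The residues of $\eta$}
We return to $U^+_{n,M}$ and $\eta=\eta_{\hat M}$. Let $a(Y)$ be the residue of $\eta$ along $\Delta(Y)$. If $\infty\notin Y$, it is minus the sum of the $C(\gamma_x,\gamma_y)$ over the pairs in $Y$. If $\infty\in Y$, it is their sum over the pairs in $\hat M$ that meet $Y$. Since $C(\rho,\alpha_k)=q(\alpha_k)$, this gives for $X\subset M$
\begin{align*}
a(X)&=C(\rho,\alpha_X)-q(\alpha_X),\\
a(X\cup\{\nu\})&=C(\rho,\alpha_X)+q(\lambda_\nu)-q(\lambda_\nu-\alpha_X),\\
a(X\cup\{\infty\})&=-C(\rho,\alpha_X)-C(\lambda_\infty,\alpha_X)-q(\alpha_X).
\end{align*}
Our hypothesis on $C$ is
\begin{equation}\label{eq:H}
\sum_kn_kq(\alpha_k)\ne0\quad\text{for all integers }n_k\ge0\text{ that are not all zero.}\tag{H}
\end{equation}
On the simple factor that contains $\alpha_k$, the form $C$ is $q(\alpha_k)$ times a positive definite rational form. So \eqref{eq:H} always holds if $\glie$ is simple. It also holds if the $q(\alpha_k)$ lie in an open half plane bounded by a line through $0$.

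\begin{lemma}\label{lem:nonzero}
Assume \eqref{eq:H}. Then $a(Y)\ne0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\infty\in Y$;
\item[(b)] $Y=X\cup\{\nu\}$ and $\lambda_\nu-\alpha_X$ is a weight of $V_\nu$;
\item[(c)] $Y\subset M$ and $\alpha_Y$ is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $C(\lambda_\infty,\alpha_X)$ and $q(\alpha_X)$ are combinations of the $q(\alpha_k)$ with nonnegative rational coefficients. So is $q(\lambda_\nu)-q(\beta)$ for a weight $\beta$ of $V_\nu$, because no weight is longer than the highest one. As $C(\rho,\alpha_X)=\sum_{i\in X}q(\alpha_{\bar i})$ is a nontrivial such combination, (a) and (b) follow from \eqref{eq:H}. In case (c), $\alpha=\alpha_Y$ is a positive root that is not simple. So $\rho(\check\alpha)\ge2$ and $a(Y)=q(\alpha)(\rho(\check\alpha)-1)\ne0$.
\end{proof}

\subsection*{The main theorem}
Let $\KZ$ be the local system of flat sections of $\Ocal_{U_n}\otimes W$ for the KZ connection $\nabla=d+\sum_{\nu<\mu}C_{\nu\mu}\,\omega_{\nu\mu}$. The group $\Sym$ acts on $U^+_{n,M}$ and preserves $\eta$, so it acts on the sheaves below.

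\begin{theorem}\label{thm:main}
Let $\glie$ be simple, or more generally assume \eqref{eq:H}. Then $w\mapsto\zeta^M(w)$ defines an embedding of local systems
\[
\KZ\hookrightarrow R^mp_*\Ccal(\LL,\Delta^{\ge0})\otimes\orient(M).
\]
It identifies $\KZ$ with the isotypical part for the sign character of $\Sym$ of the image of the natural map
\[
R^mp_*\Ccal(\LL,\Delta^{>0})\to R^mp_*\Ccal(\LL,\Delta^{\ge0}).
\]
\end{theorem}

\begin{proof}
\emph{Flatness.} The $\zeta_\Ib$ are closed logarithmic $m$-forms on $U^+_{n,M}$. So Proposition \ref{prop:kz} says that $(d-\eta)\zeta^M(w)=\zeta^M(\nabla w)$ for every local section $w$ of $\Ocal_{U_n}\otimes W$. If $w$ is flat, then $\zeta^M(w)$ is a cocycle of $\Kcal\otimes\orient(M)$. By Lemma \ref{lem:local}(a) it defines a section of $R^mp_*\Ccal(\LL,\Delta^{\ge0})\otimes\orient(M)$. This is the desired morphism.

The pair $(U^+_{n,M},\Delta)$ is topologically locally trivial over $U_n$. So both direct images are local systems, their stalks are computed on the fibers, and it suffices to prove the remaining assertions on one fiber $Z$. There the natural map is
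\begin{equation}\label{eq:natural}
\HH^m(Z,\Kcal(-\Delta^0))\to\HH^m(Z,\Kcal).
\end{equation}
From now on we suppress the factor $\orient(M)$, so that the sign isotypical part becomes the invariant part.

\emph{Injectivity.} By Lemmas \ref{lem:nonzero}(a) and \ref{lem:local}(b), the inclusion $\Kcal(-\Delta_\infty)\subset\Kcal$ is a quasi-isomorphism. By Lemma \ref{lem:tower}(b), the hypercohomology of $\Kcal(-\Delta_\infty)$ is $\Pcal$, placed in degree $m$. Hence taking cohomology classes is an equivariant isomorphism
\begin{equation}\label{eq:rep}
\Pcal\xrightarrow{\ \sim\ }\HH^m(Z,\Kcal).
\end{equation}
By Corollary \ref{cor:serre}, $W$ therefore embeds in the invariant part of $\HH^m(Z,\Kcal)$.

\emph{The classes that come from $W$ lie in the image.} Let $w\in W$ and suppose that $\zeta^M(w)$ has a pole along $\Delta(Y)$. Then $\infty\notin Y$. If $Y=X\cup\{\nu\}$, then by Lemma \ref{lem:poles}(a) some monomial of weight $\alpha_X$ maps a vector of $V_\nu$ to $v_\nu$, so $\lambda_\nu-\alpha_X$ is a weight of $V_\nu$. If $Y\subset M$, then by Lemma \ref{lem:poles}(b) some bracket of weight $\alpha_Y$ is nonzero in $\glie$, so $\alpha_Y$ is a root. In both cases $a(Y)\ne0$ by Lemma \ref{lem:nonzero}. Thus $\zeta^M(w)$ is a section of $\Omega^m_Z(\log\Delta)(-\Delta^0)$, and its class lies in the image of \eqref{eq:natural}.

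\emph{Every invariant class in the image comes from $W$.} By \eqref{eq:rep} such a class is represented by an invariant form $\zeta_\psi\in\Pcal$. By Corollary \ref{cor:serre} it is enough to show that $\zeta_\psi$ is regular along $E=\Delta(Y)$ for every Serre set $Y=X\cup\{o\}$. Let $k$ be the color of $X$. Then
\[
a(Y)=|X|\,q(\alpha_k)\big(\gamma_o(\check\alpha_k)-(|X|-1)\big)=0 .
\]
So $\eta$ restricts to a logarithmic form on $E$ and defines there a complex $\Kcal_E$. The residue along $E$ is a morphism $\Kcal\to\Kcal_E[-1]$ that kills $\Kcal(-\Delta^0)$. It follows that $\res_E\zeta_\psi$ has zero class in $\HH^{m-1}(E,\Kcal_E)$. We now repeat the injectivity argument on $E$ to conclude that the form itself is zero.

Choose $i\in X$, and let $D$ be the union of $\Delta_\infty$ and the $\Delta(X')$ with $i\in X'\subset X$. Since $[e_k,e_k]=0$, Lemma \ref{lem:poles}(b) shows that $\zeta_\psi$ is regular along $D$. The residues of $\eta$ along $D$ are nonzero, by Lemma \ref{lem:nonzero}(a) and because $a(X')=-|X'|(|X'|-1)q(\alpha_k)$. Regard the first factor of $E$ in \eqref{eq:product} as the space $Z_{X-i}$ for the three fixed labels $o,*,i$, with $i$ in the role of $\infty$. Then $D_E=D\cap E$ is exactly the union of the preimages of the divisors at infinity of the two factors. By Lemma \ref{lem:tower}(b) and the K\"unneth formula, $H^b(E,\Omega^a_E(\log)(-D_E))$ vanishes unless $(a,b)=(m-1,0)$. As in \eqref{eq:rep}, we obtain an isomorphism
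\[
H^0\big(E,\Omega^{m-1}_E(\log)(-D_E)\big)\xrightarrow{\ \sim\ }\HH^{m-1}(E,\Kcal_E).
\]
The form $\res_E\zeta_\psi$ lies in the left hand side and has zero class. So it vanishes.
\end{proof}

\subsection*{The role of the hypothesis}
Flatness was proved for every $C$. The rest of the theorem does need a hypothesis when $\glie$ is not simple.

\begin{example}\label{ex:counter}
Take $\glie=\mathfrak{sl}(2)\times\mathfrak{sl}(2)$, $n=2$ and $\lambda_1=\lambda_2=\frac12(\alpha_1+\alpha_2)$. Then $V^\glie$ is a line and $M=\{i,i'\}$ has one label of each color. Let $q(\alpha_1)=a$ and $q(\alpha_2)=-a$ with $a$ irrational. On a fiber $U$ of $U_{2,M}\to U_2$ we have
\[
\eta=a(\omega_{i1}+\omega_{i2}-\omega_{i'1}-\omega_{i'2}).
\]
No residue is a nonzero integer, so the natural map is $H^2_c(U,\LL)\to H^2(U,\LL)$. It factors through the cohomology of $U'=(\CC-\{z_1,z_2\})^2\supset U$. By the K\"unneth formula $H^2(U',\LL)$ is spanned by the class of $\omega_{i1}\omega_{i'1}$, which is also the class of $\omega_{i2}\omega_{i'2}$. But by \eqref{eq:arnold} the form $a(\omega_{i1}\omega_{i'1}+\omega_{i2}\omega_{i'2})$ equals $\eta\,\omega_{ii'}$, which is exact on $U$. So the natural map is zero, whereas the KZ system has rank one.
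\end{example}

\begin{remark}\label{rem:general}
The failure is caused by deleting a diagonal between variables that belong to different simple factors. For an arbitrary $C$, the KZ system is the tensor product of those of the simple factors. So by the K\"unneth formula, Theorem \ref{thm:main} holds for every $C$ once $U^+_{n,M}$ is replaced by the fiber product over $U_n$ of the spaces attached to the simple factors.

The setting of \cite{loo} nominally includes Kac--Moody algebras. There $\sum_\nu\lambda_\nu$ is dominant and is a nonnegative combination of simple roots. By \cite[Theorem 4.3]{kac} such a weight vanishes on the coroots of every component of the Dynkin diagram that is not of finite type. These components then act trivially on $V$ and can be discarded.
\end{remark}

\end{document}
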